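\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\PP{\mathcal{P}^{(2)}}
\def\GG{\mathcal{G}^{(2)}}
\def\MM{\mathcal{M}^{(2)}}
\def\tP{\widetilde{P}}
\def\tQ{\widetilde{Q}}
\def\tp{\tilde{p}}
\def\tq{\tilde{q}}

\begin{document}

\title{A local rule for pairs of non-crossing lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among pairs of non-crossing paths with $2m$ steps $\pm1$, as many stay nonnegative as end at height zero. Elizalde proved this bijectively. His main theorem, which allows general endpoints, matches the walks in the quadrant that end at a given point with the walks in the octant that end in the shadow of that point.

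We give a short proof of this theorem, for the same map and for all endpoints. The map acts on each step by a permutation of the four possible steps, and this permutation preserves one chain of three inequalities. Bijectivity follows by converting one step at a time. The argument also gives an analogue of the theorem for $k$-tuples of paths.
\end{abstract}

\section{Introduction}

A {\em path} of length $n$ is a sequence of integer heights $P=(P_0,\dots,P_n)$ with $P_0=0$ whose steps $p_a=P_a-P_{a-1}$ equal $1$ (up, $U$) or $-1$ (down, $D$). To {\em flip} a step is to change its sign. We put $h(P)=P_n$. Sums, absolute values and inequalities of paths are understood at every time $a$. A pair $(P,Q)$ is {\em nested}, or {\em non-crossing}, if $P\ge Q$.

There are as many nonnegative paths of length $n$ as paths of length $n$ ending at height $0$ or $1$. We recall the classical explanation (see, e.g., \cite[Theorem~1]{vL}), allowing level steps as well. A path that ends at its starting height and never goes below it is a {\em Motzkin path}. A path with minimum $-m$ and final height $m'-m$ factors uniquely as
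\begin{equation}\label{eq:factor}
W_0\,e_1\,W_1\,e_2\cdots e_r\,W_r,\qquad e_1e_2\cdots e_r=D^mU^{m'},
\end{equation}
with Motzkin paths $W_l$. Indeed, the $e_l$ must be the $m$ down steps that reach a new minimum, followed by the last up steps starting at heights $-m,\dots,m'-m-1$. They are called the {\em unmatched} steps, since they are the ones left over when $U$ and $D$ are paired like parentheses. Flipping the unmatched down steps gives the bijection from paths ending at $0$ or $1$ to nonnegative paths.

Let $\PP_n$ be the set of nested pairs of nonnegative paths of length $n$, and let $\GG_n$ be the set of nested pairs of paths of length $n$ ending at height $0$ (for even $n$) or $1$ (for odd $n$). The equality $|\PP_n|=|\GG_n|$ is a case of a theorem of Proctor~\cite{Pro83}. Elizalde~\cite{Eli} proved it by composing two maps. One of them, $\psi$, is an application of~\eqref{eq:factor}. The difficulty lies in the other one, $\varphi$, whose bijectivity is the main theorem of~\cite{Eli}.

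In this note we reprove that theorem. The idea is to follow a pair $(P,Q)$ and its image $(\tP,\tQ)$ together. They interlace at all times,
\begin{equation}\label{eq:interlace}
\tP\ \ge\ P\ \ge\ \tQ\ \ge\ |Q|,
\end{equation}
and these inequalities contain all the conditions on both pairs. It is enough to check that a single step preserves them, forwards and backwards.

Section~\ref{sec:bij} states the theorem, describes $\varphi$ by a local rule, and deduces the bijection between $\PP_n$ and $\GG_n$. Section~\ref{sec:walks} restates the results for walks, and Section~\ref{sec:related} discusses earlier work. The proof, which uses no outside result, is in Section~\ref{sec:proof}. Section~\ref{sec:open} extends it to $k$-tuples and poses a question.

\section{The bijections for nested pairs}\label{sec:bij}

The sets and the maps $\varphi$ and $\psi$ in this section are those of~\cite{Eli}. Fix integers $i\ge j\ge0$ with $i+j\le n$ and $i+j\equiv n\pmod 2$, and consider the following sets of pairs of paths of length $n$:
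\begin{align*}
\MM_{n,i;j}&=\{(P,Q): P\ge|Q|,\ \ h(P)=i+j,\ \ h(Q)=i-j\},\\
\PP_{n,i;j}&=\{(P,Q): P\ge Q\ge0,\ \ h(P)\ge i+j\ge h(Q)\ge i-j\}.
\end{align*}

\subsection{The map $\varphi$}

\begin{definition}
In $Q$, flip every step that ends at a negative height, and call the result $Q'$. Let $\chi$ be the set of times at which $(P-Q')/2$ has an unmatched down step, that is, reaches a new minimum. Flip the steps of $P$ and of $Q'$ at the times in $\chi$. The resulting pair is $\varphi(P,Q)=(\tP,\tQ)$.
\end{definition}

\begin{theorem}[{Elizalde \cite[Theorem 1]{Eli}}]\label{thm:main}
The map $\varphi$ sends $\MM_{n,i;j}$ bijectively onto $\PP_{n,i;j}$.
\end{theorem}

We prove this in Section~\ref{sec:proof} by means of the following rule. Given two points $\lambda=(u,v)$ and $\mu=(x,y)$, let $\sigma_{\lambda,\mu}$ be the permutation of $\{\pm1\}^2$ that acts on $(p,q)$ as follows:
\begin{center}
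{\em negate the second entry if $y<0$; then exchange the two entries if $x<v$.}
\end{center}
We will see that the heights $\mu_a=(P_a,Q_a)$ and $\lambda_a=(\tP_a,\tQ_a)$ are related by
\begin{equation}\label{eq:rule}
\lambda_a-\lambda_{a-1}=\sigma_{\lambda_{a-1},\,\mu_a}(\mu_a-\mu_{a-1})\qquad(1\le a\le n).
\end{equation}
The permutation depends only on $\lambda_{a-1}$ and $\mu_a$. These two points are known both when we compute the $\lambda$'s from left to right and when we recover the $\mu$'s from right to left. Table~\ref{tab:ex} shows an example.

\begin{table}[htb]
$$\begin{array}{c|rrrrrrrr}
a&0&1&2&3&4&5&6&7\\ \hline
\tP_a&0&1&2&3&4&5&4&5\\
P_a&0&1&2&1&2&3&2&3\\
\tQ_a&0&1&2&1&2&1&2&3\\
Q_a&0&-1&0&-1&-2&-1&0&1
\end{array}$$
\caption{A pair in $\MM_{7,2;1}$ and its image. The rule negates at times $1,3,4,5$ and exchanges at time~$3$. Every column satisfies~\eqref{eq:interlace}.}\label{tab:ex}
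\end{table}

\subsection{The map $\psi$}

For completeness we include the easier half of the construction, with essentially the argument of~\cite{Eli}. Let $0\le m\le i$. For $(P,Q)\in\MM_{n,i;j}$, obtain $\psi_m(P,Q)$ by flipping the steps of both paths at the times of the first $m$ unmatched up steps of $(P+Q)/2$. The map $\psi$ is the case $m=\lfloor i/2\rfloor$.

\begin{proposition}\label{prop:psi}
The map $\psi_m$ sends $\MM_{n,i;j}$ bijectively onto the set of nested pairs $(P,Q)$ of length $n$ such that $h(P)=i-2m+j$, $h(Q)=i-2m-j$, and $(P+Q)/2$ has minimum $-m$.
\end{proposition}

\begin{proof}
A pair of paths is equivalent to the pair $S=(P+Q)/2$, $T=(P-Q)/2$, exactly one of which takes a level step at each time. Both sets require $T\ge0$ and $h(T)=j$. In addition, the unmatched steps of $S$ must form the word $U^i$ in the first set, and $D^mU^{i-m}$ in the second. The map replaces one word by the other, keeping $T$ and the factors $W_l$ of $S$. It is bijective because the factorization~\eqref{eq:factor} is unique.
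\end{proof}

\begin{corollary}\label{cor:PG}
Let $0\le d\le n$ with $d\equiv n\pmod2$. The pairs in $\PP_n$ with $h(Q)\ge d$ are in explicit bijection with the nested pairs of length $n$ with $h(P)=h(Q)=d$. For $d\in\{0,1\}$, this is a bijection between $\PP_n$ and $\GG_n$.
\end{corollary}

\begin{proof}
The pairs in $\PP_n$ with $h(Q)=i$ form the set $\PP_{n,i;0}$. For $i=d+2m\le n$ with $m\ge0$, the map $\psi_m\circ\varphi^{-1}$ sends this set bijectively onto the nested pairs ending at height $d$ for which $(P+Q)/2$ has minimum $-m$. Every nested pair ending at height $d$ has this property for exactly one such $m$.
\end{proof}

\section{Walks in the quadrant and in the octant}\label{sec:walks}

The points $\bigl((P_a+Q_a)/2,\,(P_a-Q_a)/2\bigr)$ form a walk from the origin with unit steps north, south, east and west. In this language, Theorem~\ref{thm:main} matches the walks in the quadrant $x,y\ge0$ that end at $(i,j)$ with the walks in the octant $x\ge y\ge0$ that end in
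$$\{(x,y): x+y\ge i+j\ge x-y\ge i-j\},$$
a region that Elizalde calls the {\em shadow} of $(i,j)$. For $i=j=0$, it matches the quadrant walks returning to the origin with the octant walks ending on the diagonal.

The two operations in our rule reflect a step in the diagonal and in the horizontal axis. The inequalities~\eqref{eq:interlace} say that the shadow condition holds at every time, provided that the position of the quadrant walk is reflected in the diagonal whenever it lies above it.

\section{Relation to earlier work}\label{sec:related}

\subsection{Other proofs}

The proof in \cite[Section~5]{Eli} analyzes the two stages of $\varphi$ on whole paths, in four lemmas. It inverts $Q\mapsto Q'$ by means of the returns of $Q$ to the axis from below and the last visits of $Q'$ to each height. It then shows separately that $\varphi$ lands in $\PP_{n,i;j}$, is injective, and is surjective, by comparing these returns with $\chi$ through running maxima and minima. In our proof, one equivalence about a single step (Lemma~\ref{lem:step}) replaces all four lemmas.

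Courtiel, Fusy, Lepoutre and Mishna~\cite{CFLM} use Schnyder woods to give another bijection for the case $i=j=0$. The analogue of Corollary~\ref{cor:PG} for $k$-tuples is Proctor's theorem~\cite{Pro83} on plane partitions of rectangular and trapezoidal shape. It has been proved bijectively for all $k$ by Hamaker, Patrias, Pechenik and Williams~\cite{HPPW}, using $K$-theoretic jeu de taquin, and by Johnson and Liu~\cite{JL}, using birational rowmotion. Those two constructions are more general in $k$ than Corollary~\ref{cor:PG} and need considerably more machinery.

\subsection{Local rules and interlacing}

Building a bijection from reversible local moves is the principle of Fomin's growth diagrams~\cite{Fom}. For lattice walks, its closest relatives are the transducers of Chyzak and Yeats~\cite{CY} and the scaffoldings of Courtiel, Elvey Price and Marcovici~\cite{CEM}. Dynamics that preserve interlacing near a wall appear in the work of Warren and Windridge~\cite{WW} and of Borodin and Kuan~\cite{BK}.

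The interlacing relation itself is the classical branching rule from $\mathfrak{so}_{2k+1}$ to $\mathfrak{so}_{2k}$ (see~\cite{Pro94}). Since walks in Weyl chambers count multiplicities in tensor powers~\cite{GM}, here of the spin representation, that rule also accounts for the equalities of cardinalities in Theorem~\ref{thm:main} and Proposition~\ref{prop:k}. Our contribution is the description~\eqref{eq:rule} of Elizalde's map and the elementary proof that it yields. We are not aware of an earlier proof of his theorem along these lines.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let
$$\Lambda=\{(u,v)\in\Z^2:u\ge v\ge0\},\qquad \Omega=\{(x,y)\in\Z^2:x\ge|y|\},$$
and write
$$(u,v)\succeq(x,y)\quad\text{if}\quad u\ge x\ge v\ge|y|.$$
For integer points, $\lambda\succeq\mu$ implies that $\lambda\in\Lambda$ and $\mu\in\Omega$.

\begin{lemma}\label{lem:step}
Let $\lambda=(u,v)\in\Lambda$ and $\mu=(x,y)\in\Omega$, with $u\equiv v\not\equiv x\equiv y\pmod 2$. For every $s\in\{\pm1\}^2$,
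$$\lambda\succeq\mu-s\quad\Longleftrightarrow\quad\lambda+\sigma_{\lambda,\mu}(s)\succeq\mu.$$
\end{lemma}

\begin{proof}
Write $s=(p,q)$ and $\sigma_{\lambda,\mu}(s)=(\tp,\tq)$. If $y<0$, negating both $y$ and $q$ changes neither side, so we may assume $y\ge0$. Since $v+y$ is odd and nonnegative, we have $v\ge q-y$, and so $v\ge|y-q|$ is equivalent to $v+q\ge y$. The two sides now read
$$\begin{array}{llll}
\text{left:}\quad & u+p\ge x,\quad & x\ge v+p,\quad & v+q\ge y;\\[2pt]
\text{right:} & u+\tp\ge x, & x\ge v+\tq, & v+\tq\ge y.
\end{array}$$
By parity, $x\ne v$. If $x>v$, the middle inequalities both hold, and the outer ones coincide because $(\tp,\tq)=(p,q)$. If $x<v$, the outer inequalities all hold because $u\ge v>x\ge y$, and the middle ones coincide because $\tq=p$.
\end{proof}

The next lemma serves only to identify the bijection that we obtain with $\varphi$.

\begin{lemma}\label{lem:same}
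If $(\tP,\tQ)=\varphi(P,Q)$, then $\mu_a=(P_a,Q_a)$ and $\lambda_a=(\tP_a,\tQ_a)$ satisfy~\eqref{eq:rule}.
\end{lemma}

\begin{proof}
The first operation of the rule turns $(p_a,q_a)$ into $(p_a,q'_a)$. If $\chi$ has $c$ elements smaller than $a$, then $\tQ_{a-1}=Q'_{a-1}-2c$, and the minimum of $P-Q'$ before time $a$ is $-2c$. Hence $g=P_{a-1}-\tQ_{a-1}\ge0$ is the height of $P-Q'$ above this minimum at time $a-1$.

Thus $a\in\chi$ exactly when $g=0$ and $(p_a,q'_a)=(-1,1)$, and then flipping both steps is the same as exchanging them. The rule exchanges them when $P_a<\tQ_{a-1}$, that is, when $g=0$ and $p_a=-1$. The two conditions differ only if $(p_a,q'_a)=(-1,-1)$, where the exchange has no effect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All walks in this proof have steps in $\{\pm1\}^2$. For $0\le a\le n$, let $X_a$ be the set of sequences
$$(\lambda_0,\dots,\lambda_a;\ \mu_a,\dots,\mu_n)\qquad\text{with}\quad\lambda_a\succeq\mu_a,$$
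where the first part is a walk in $\Lambda$ starting at $(0,0)$ and the second is a walk in $\Omega$ ending at $(i+j,i-j)$. The coordinates of a point with index $b$ have the parity of $b$. Since $(0,0)\succeq\mu_0$ holds only for $\mu_0=(0,0)$, the set $X_0$ is $\MM_{n,i;j}$. The set $X_n$ is $\PP_{n,i;j}$ by definition.

For $1\le a\le n$, fix the walks $\lambda_0,\dots,\lambda_{a-1}$ and $\mu_a,\dots,\mu_n$. To complete them to an element of $X_{a-1}$ is to choose a step $s$ with $\lambda_{a-1}\succeq\mu_a-s$. To complete them to an element of $X_a$ is to choose a step $t$ with $\lambda_{a-1}+t\succeq\mu_a$. By Lemma~\ref{lem:step}, the permutation $s\mapsto t=\sigma_{\lambda_{a-1},\mu_a}(s)$ matches these choices. This gives bijections
$$\MM_{n,i;j}=X_0\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_n=\PP_{n,i;j}.$$
Their composition is given by~\eqref{eq:rule}, so it equals $\varphi$ by Lemma~\ref{lem:same}.
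\end{proof}

\section{An extension and an open problem}\label{sec:open}

The proof does not depend on having only two paths. For $k\ge2$, write $(u_1,\dots,u_k)\succeq(x_1,\dots,x_k)$ if
$$u_1\ge x_1\ge u_2\ge x_2\ge\dots\ge u_k\ge|x_k|.$$

\begin{proposition}\label{prop:k}
Let $\nu\in\Z^k$ have all entries congruent to $n$ modulo $2$. The $k$-tuples of paths of length $n$ with $P^1\ge\dots\ge P^{k-1}\ge|P^k|$ and vector of final heights $\nu$ are in explicit bijection with those with $P^1\ge\dots\ge P^k\ge0$ whose vector of final heights is $\succeq\nu$.
\end{proposition}

\begin{proof}
Take $\lambda=(u_1\ge\dots\ge u_k\ge0)$ and $\mu=(x_1\ge\dots\ge x_{k-1}\ge|x_k|)$, with every $u_l$ of one parity and every $x_l$ of the other. Let $\sigma_{\lambda,\mu}$ act on $(p_1,\dots,p_k)\in\{\pm1\}^k$ as follows: negate the last entry if $x_k<0$; then, for $l=k-1,\dots,1$ in this order, exchange the entries in positions $l$ and $l+1$ if $x_l<u_{l+1}$. Call the result $(\tp_1,\dots,\tp_k)$.

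It suffices to prove Lemma~\ref{lem:step} for this rule, since the argument with the sets $X_a$ then applies unchanged. As before, we may assume $x_k\ge0$ and drop the absolute values. The two sides become
$$\begin{array}{lll}
\text{left:}\quad & u_l+p_l\ge x_l\quad(l\le k),\qquad & x_l\ge u_{l+1}+p_l\quad(l<k);\\[2pt]
\text{right:} & u_l+\tp_l\ge x_l\quad(l\le k), & x_l\ge u_{l+1}+\tp_{l+1}\quad(l<k).
\end{array}$$
In the first column, both inequalities hold unless $x_l>u_l$. In that case position $l$ takes part in no exchange, because $x_{l-1}\ge x_l>u_l\ge u_{l+1}$ (omit undefined terms), so $\tp_l=p_l$. In the second column, both hold unless $x_l<u_{l+1}$. In that case positions $l$ and $l+1$ are exchanged, and the order of the exchanges gives $\tp_{l+1}=p_l$.
\end{proof}

This does not by itself prove Proctor's theorem for all $k$, because Proposition~\ref{prop:psi} relies on separating two paths into their sum and difference.

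\begin{problem}
Find a bijection for Proctor's theorem, valid for all $k$, whose proof reduces to a statement about one step as simple as Lemma~\ref{lem:step}.
\end{problem}

\end{document}
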